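\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Sharp bounds for minimal partitions of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\cir}{{\bf S}^1}
\newcommand{\Lk}{{\mathfrak L}_k}
\newcommand{\Sk}{{\cal S}_k}
\newcommand{\nero}{\smallskip$\bullet\quad$}

\begin{document}
\maketitle

\begin{abstract}
We cut a flat $2$-torus into $k$ parallel strips of equal width, and ask when this partition minimizes the largest first Dirichlet eigenvalue of the pieces. For every $k\geq 5$ and every flat torus we give a necessary and sufficient condition, which involves the distance of a magnetic flux to the integers. For a rectangular torus and odd $k\geq 5$, the transition occurs when the ratio of the sides is $2/\sqrt{k^2-1}$. This proves a conjecture of Bonnaillie-No\"el and L\'ena in all cases except $k=3$, where we only locate the transition in $[2/3,1/\sqrt2]$. We also show that, for every $k$, equal sectors form a minimal partition of a thin plane annulus with the Dirichlet condition.
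\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemannian surface. A {\it $k$-partition} of $M$ is a family ${\cal D}=(D_1,\dots,D_k)$ of disjoint domains in the interior of $M$. Its {\it energy} is
$$
\Lambda({\cal D})=\max_j\lambda_1(D_j),
$$
where $\lambda_1$ is the first Dirichlet eigenvalue. We write $\Lk(M)$ for the infimum of the energy, and call a partition {\it minimal} if it attains $\Lk(M)$. For existence and regularity see [CTV], [CL], [HHT1], and for a survey see [BH].

When a $k$-th eigenfunction has $k$ nodal domains, these form a minimal partition. Outside this situation few minimal partitions are known. The main ones are the three lunes on the sphere [HHT2], the three sectors in the disk, recently obtained by Sundqvist [Su], and an odd number of strips on thin tori and thin Neumann cylinders [HH1], [HH2].

\smallskip

This paper is about strips. For $b>0$ and $\gamma\in\R$, let $T(b,\gamma)$ be the quotient of the Euclidean plane, with coordinates $(X,Y)$, by the lattice generated by $(1,\gamma b)$ and $(0,b)$. Up to scaling, every flat torus has this form. The strips $\{\frac{j-1}{k}<X<\frac jk\}$ form a partition $\Sk$ of energy $k^2\pi^2$. In the rectangular case one defines the {\it transition value}
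$$
b_k=\sup\{b>0:\ \Sk\ \text{is a minimal partition of}\ T(b,0)\}.
$$
Helffer and Hoffmann-Ostenhof [HH1] proved that $b_k=2/k$ for even $k$, and that $b_k\geq 1/k$ for odd $k$. For odd $k$, Bonnaillie-No\"el and L\'ena [BL] replaced $1/k$ by a number lying strictly between $1/k$ and $1/\sqrt{k^2-1}$, and proved that $b_k\leq 2/\sqrt{k^2-1}$. They conjectured (see also [Le2]) that
\begin{equation}\label{conj}
b_k=\frac{2}{\sqrt{k^2-1}}\qquad\text{for all odd $k\geq 3$.}
\end{equation}
To our knowledge these bounds, which differ by a factor of about $2$, have not been improved. The expected lower bound for the energy is proved in [BL] for partitions which lift to $2k$ domains on a double cover. The difficulty is that a domain may wind around the torus, and then there is no such lift. A similar topological restriction appears in the work of Berkolaiko, Canzani, Cox and Marzuola on the Dirichlet cylinder [BCCM].

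\smallskip

We prove \eqref{conj} for all odd $k\geq 5$, as a special case of a theorem on arbitrary flat tori. The method comes from the sharp lower bound of Colbois and Savo [CS] for the magnetic Laplacian on a cylinder. They foliate the cylinder by circles, use the exact spectrum of each leaf, and obtain a bound in terms of the distance of a flux to the integers. Here there is no potential to begin with: the flux is produced by the partition. The first Fourier coefficient along the leaves changes sign each time we pass from one domain to the next, and we estimate it by the inequality of [CS] on the circle, extended to functions with jumps.

\smallskip

The rest of this introduction contains the notation (Section \ref{prelim}), an upper bound (Section \ref{upperintro}) and the main results (Section \ref{lowerintro}).

\subsection{Preliminary facts and notation}\label{prelim}

Throughout, $k\geq 2$, $\cir=\R/2\pi\Z$ and
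$$
\nu=\frac k2,\qquad \Phi=\frac k2-\gamma,\qquad \delta=d(\Phi,\Z)\in\Big[0,\frac12\Big].
$$
The coordinates $x=2\pi X$, $y=2\pi Y/b$ identify $T(b,\gamma)$ with the quotient $\T$ of $\R^2$ by the lattice generated by $(2\pi,2\pi\gamma)$ and $(0,2\pi)$.

\nero {\it On $\T$ and on $\cir$, $\norm{\cdot}$ is the $L^2$-norm for the Lebesgue measure normalized to have mass one. On $\T$ we write $\abs{\nabla f}^2=f_x^2+f_y^2$.}

\smallskip

The Rayleigh quotient of $f$ on $T(b,\gamma)$ is then
\begin{equation}\label{rayleigh}
4\pi^2\,\frac{\norm{f_x}^2+b^{-2}\norm{f_y}^2}{\norm f^2},
\end{equation}
and the energy of $\Sk$ is $4\pi^2\nu^2$. The circles $x={\rm const}$ foliate $\T$, and we denote the mean over a leaf by
$$
[f](x)=\frac1{2\pi}\int_0^{2\pi}f(x,y)\,dy .
$$

The magnetic Laplacian on $\cir$ with a potential of flux $\Phi$ has eigenvalues $(n-\Phi)^2$, $n\in\Z$ (see [CS]). After a change of gauge, this gives the following inequality, where the norms are taken over one period.

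\begin{prop}\label{circle}
If $g\in H^1_{\rm loc}(\R,{\bf C})$ and $g(x+2\pi)=e^{2\pi i\Phi}g(x)$, then
$$
\norm{g'}\geq d(\Phi,\Z)\norm g .
$$
\end{prop}

\subsection{Upper bound}\label{upperintro}

\begin{prop}\label{upper}
For all $k\geq2$,
$$
\Lk(T(b,\gamma))\leq \frac45\,k^2\pi^2+\frac{4\pi^2}{5}\Big(\delta^2+\frac1{b^2}\Big).
$$
In particular, $\Sk$ is not minimal if $b>2/\sqrt{k^2-4\delta^2}$.
\end{prop}

For $\gamma=0$ the last assertion is due to [HH1] and [BL]. Our test function is of the kind used in [BL] to produce candidates at the transition.

\subsection{Lower bounds}\label{lowerintro}

{\bf Flat tori.} Our main result is the converse of Proposition \ref{upper}.

\begin{thm}\label{main}
Let $k\geq5$ and $\gamma\in\R$.

\smallskip
\noindent a) The partition $\Sk$ of $T(b,\gamma)$ is minimal if and only if
$$
b\leq\frac{2}{\sqrt{k^2-4\,d(\frac k2-\gamma,\Z)^2}} .
$$

\noindent b) If this inequality is strict, then $\Sk$ is the only minimal partition, up to translations and sets of capacity zero.
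\end{thm}

For $\gamma=0$ and odd $k$ the flux is a half-integer, and we get:

\begin{cor}\label{corconj}
One has $b_k=2/\sqrt{k^2-1}$ for every odd $k\geq5$.
\end{cor}

\noindent{\bf Cylinders.} The first part of the argument works for all $k$, and does not need a flat metric. Let $\Omega=\cir\times[0,h]$ have the metric $\theta(y)^2dx^2+dy^2$, with $\theta$ smooth and positive. Let $\mu_k$ be the first Dirichlet eigenvalue of the sector $\{0<x<2\pi/k\}$. Let $\mu^\star$ be the second Dirichlet eigenvalue of $\Omega$ on functions of $y$ alone.

\begin{thm}\label{cylinders}
Let $k\geq 2$.

\smallskip
\noindent a) If $\mu_k\leq\mu^\star$, then $k$ equal sectors form a minimal partition of $\Omega$. This applies to the flat cylinder of circumference $1$ and height $h\leq\sqrt3/k$, and to the plane annulus with radii $1$ and $1+h$, where $h\leq 2\sqrt3\,\pi/k$.

\smallskip
\noindent b) If $b\leq 2/k$, then $\Sk$ is a minimal partition of $T(b,\gamma)$.
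\end{thm}

Some comments follow.

\begin{enumerate}
\item We do not prove \eqref{conj} for $k=3$. In that case our results give
$$
\frac23\leq b_3\leq\frac1{\sqrt2}=0.707\dots,
$$
whereas the lower bound of [BL] is smaller than $0.354$. The assumption $k\geq5$ is used in Lemma \ref{area}, in Proposition \ref{apriori} and in Section \ref{end}.

\item Thin annuli with the Dirichlet condition and odd $k$ are listed as an open problem in [HH1]. For the flat Dirichlet cylinder and odd $k$, [BCCM] proves minimality for $h\leq\sqrt{3/(k^2-1)}$, but only among partitions whose boundary joins the two boundary circles. Theorem \ref{cylinders} has no such restriction.

\item Theorem \ref{main} is deduced from a statement on functions with disjoint supports (Theorem \ref{functional}). By even reflection, it follows that for odd $k\geq 5$ the strips are minimal on the flat Neumann cylinder of circumference $1$ and height $h\leq1/\sqrt{k^2-1}$. This enlarges the range found in [HH2].
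\end{enumerate}

Here is the idea of the proof. We rescale the first eigenfunctions of the domains so that each of them dominates the sum of the others on some leaf, all by the same amount. This orders the domains cyclically, whatever their topology. We then expand in Fourier series along the leaves. The first mode lives on a circle with flux $\Phi$, but it jumps where a third domain is present at the passage between two consecutive ones. A jump lowers the energy of the first mode and raises that of the zero mode. The Faber--Krahn inequality shows that the gain is at least the loss.

Several tools are borrowed. The functions $\hat u_j$ below are those of [CTV]. Functions with disjoint supports are viewed as a map into a tree in [CL], and our function $\beta$ is the distance from the vertex to the barycenter of that map, in the sense of [St]. Lemma \ref{gain} uses the device of Modica and Mortola [MM]. Symmetrization on a torus by means of [HHM] was used in [Le1].

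\section{Upper bound}

We prove Proposition \ref{upper}. Choose $p\in\Phi+\Z$ with $\abs p=\delta$, and set
$$
v(x,y)=\cos\nu x+\frac12\cos(y+px).
$$
On the line $x=n\pi/\nu$ the sign of $v$ is $(-1)^n$. At a zero of $v$ we have $\abs{\sin\nu x}\geq\sqrt3/2$, so that $v_x$ has the sign of $-\sin\nu x$. Hence the zero set consists of one graph over the $y$-axis between any two consecutive such lines. It cuts the plane into bands $B_n\supset\{x=n\pi/\nu\}$.

The function $v$ is $2\pi$-periodic in $y$, and $v(x+2\pi,y+2\pi\gamma)=(-1)^kv(x,y)$. Therefore the bands project to a $k$-partition of $\T$. The translation by $(\pi/\nu,\pi-p\pi/\nu)$ maps $B_n$ to $B_{n+1}$ and $v$ to $-v$. So the quotient \eqref{rayleigh} of $\abs v$ has the same value on each of the $k$ domains as on the whole torus, namely
$$
4\pi^2\,\frac{\frac12\nu^2+\frac18(\delta^2+b^{-2})}{\frac12+\frac18}.
$$
This is the stated bound. It is less than $4\pi^2\nu^2$ exactly when $b^{-2}<\nu^2-\delta^2$. \qed

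\section{A lower bound for cylinders}

\subsection{Two lemmas on the circle}\label{twolemmas}

Given nonnegative functions $m_1,\dots,m_k\in H^1(\cir)$, we set
$$
a_j=m_j-\sum_{i\ne j}m_i,\qquad \beta=\sum_ja_j^+ .
$$
Since $a_i+a_j\leq0$ for $i\ne j$, the open sets $\{a_j>0\}$ are disjoint. At every point,
\begin{equation}\label{polygon}
\beta=\min\Big\{\Big\lvert\sum_j\epsilon_jm_j\Big\rvert:\ \epsilon_j\in{\bf C},\ \abs{\epsilon_j}=1\Big\}.
\end{equation}
Indeed, if some $a_j$ is positive this is the triangle inequality. Otherwise the $m_j$ are the sides of a closed, possibly degenerate, polygon and both sides vanish. In particular $\abs{a_j}\geq\beta$ for all $j$.

We call the family {\it balanced} if $\max a_j=1$ for every $j$.

\begin{lemme}\label{balance}
Assume that for every nonzero $t\in[0,\infty)^k$ the function $\beta$ of the family $(t_jm_j)$ is not identically zero. Then $(t_jm_j)$ is balanced for some $t\in(0,\infty)^k$.
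\end{lemme}

\begin{proof}
For $t$ in the standard simplex let $\alpha_j(t)=\max a_j^+$, computed for the family $(t_jm_j)$. By assumption $\sum_j\alpha_j>0$, so $t\mapsto\alpha(t)/\sum_j\alpha_j(t)$ is a continuous map of the simplex to itself. As $t_j=0$ implies $\alpha_j(t)=0$, it sends every face into itself. Hence it has degree one and is onto. At a preimage of the center, the $\alpha_j$ are equal and positive, and so all $t_j$ are positive. It remains to multiply $t$ by a constant.
\end{proof}

\nero {\it For a balanced family we choose points $x_n$ with $a_n(x_n)=1$, and number the functions so that $x_1<\dots<x_k<x_1+2\pi$. We put $x_{n+k}=x_n+2\pi$, and read the indices of functions modulo $k$.}

\smallskip

Define
$$
G(s)=\frac4\pi\int_0^s\sqrt{(1-t^2)^+}\,dt .
$$
This function is odd, concave on $[0,\infty)$, and equal to $1$ on $[1,\infty)$. The quotient $G(r)/r=\frac4\pi\int_0^1\sqrt{1-r^2t^2}\,dt$ is concave on $[0,1]$, so it lies above its chord. As $\frac4\pi-1<\frac4{\pi^2}$, we get
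\begin{equation}\label{G}
G(r)\geq\frac4\pi r-\Big(\frac4\pi-1\Big)r^2\geq 1-\Big(1-\frac{2r}\pi\Big)^2\qquad\text{for $0\leq r\leq1$.}
\end{equation}

\begin{lemme}\label{gain}
Let $f\in H^1(\cir)$ be real, with $f(x_n)=1$ and
$$
r_n:=-\min_{[x_n,x_{n+1}]}f\geq0
$$
for all $n$. Put $\sigma=\sum_{n=1}^kG(r_n)$ and $\chi=\min\{\abs f,1\}$. Then
$$
\norm{f'}^2-\nu^2\norm\chi^2\geq\frac{k\sigma}4\max\{1,2\norm\chi^2\}.
$$
\end{lemme}

\begin{proof}
For $\kappa>0$ we have
$$
f'^2+\kappa^2(1-\chi^2)\geq2\kappa\abs{f'}\sqrt{1-\chi^2}=\frac{\pi\kappa}2\abs{(G\circ f)'}.
$$
The variation of $G\circ f$ on $[x_n,x_{n+1}]$ is at least $2+2G(r_n)$. Taking the mean over the circle,
$$
\norm{f'}^2+\kappa^2(1-\norm\chi^2)\geq\kappa\Big(\nu+\frac\sigma2\Big).
$$
The choice $\kappa=\nu$ gives the lower bound $k\sigma/4$. The choice $\kappa=\nu+\sigma/2$ gives $\norm{f'}^2\geq\kappa^2\norm\chi^2\geq(\nu^2+k\sigma/2)\norm\chi^2$.
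\end{proof}

For a balanced family we have $0\leq\beta\leq1$ and $\beta(x_n)=1$. Moreover $\beta$ vanishes somewhere in $[x_n,x_{n+1}]$, because this interval is connected. The lemma, applied to $f=\beta$, gives
\begin{equation}\label{wirtinger}
\norm{\beta'}^2\geq\nu^2\norm\beta^2 .
\end{equation}

\subsection{Proof of Theorem \ref{cylinders}}

A {\it segregated family} consists of $k$ nonnegative, nonzero functions $u_j\in H^1$ with $u_iu_j=0$ for $i\ne j$. The first eigenfunctions of the domains of a partition, extended by zero, are an example. We write
$$
u=\sum_ju_j,\qquad\hat u_j=u_j-\sum_{i\ne j}u_i .
$$
If $\abs{\epsilon_j}=1$, then $\sum\epsilon_ju_j$ and its first derivatives have almost everywhere the same moduli as $u$ and its first derivatives. This holds in particular for $\hat u_j$.

\medskip

a) Let $H=L^2([0,h],dy/\theta)$ and $q(f)=\int_0^h(\abs{f'}^2-\mu_k\abs f^2)\theta\,dy$, for $f$ vanishing at $0$ and $h$. Then
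$$
\int_\Omega\big(\abs{\nabla u}^2-\mu_ku^2\big)=\int_0^{2\pi}\Big(\abs{u_x(x,\cdot)}_H^2+q(u(x,\cdot))\Big)dx .
$$
The first eigenfunction of the sector is $\phi(y)\sin\nu x$, with $\phi>0$ in $(0,h)$ and $\abs\phi_H=1$. So the lowest eigenvalue of $q$ in $H$ is $-\nu^2$, with eigenfunction $\phi$. As $\mu_k\leq\mu^\star$, the form $q$ is nonnegative on a subspace of codimension one, and its other eigenvalues are nonnegative. Therefore
$$
q(f)\geq-\nu^2\abs{\langle f,\phi\rangle_H}^2 .
$$
Take $m_j(x)=\langle u_j(x,\cdot),\phi\rangle_H$. Applying the last inequality to $\sum\epsilon_ju_j(x,\cdot)$ and using \eqref{polygon}, we find $q(u(x,\cdot))\geq-\nu^2\beta(x)^2$. Next, $\beta'=\langle\partial_x\hat u_j,\phi\rangle_H$ where $a_j>0$, and $\beta'=0$ almost everywhere on $\{\beta=0\}$. Hence $\abs{u_x}_H\geq\abs{\beta'}$, and
\begin{equation}\label{reduction}
\int_\Omega\big(\abs{\nabla u}^2-\mu_ku^2\big)\geq\int_0^{2\pi}(\beta'^2-\nu^2\beta^2)\,dx .
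\end{equation}

Suppose that the $u_j$ are the first eigenfunctions of a partition with energy less than $\mu_k$. If we replace $u_j$ by $t_ju_j$, with $t\ne0$, the left side of \eqref{reduction} is negative, and so $\beta\not\equiv0$. By Lemma \ref{balance} we can choose $t$ so that the family is balanced. Then \eqref{reduction} contradicts \eqref{wirtinger}.

For the flat cylinder, $\mu_k=\pi^2(k^2+h^{-2})$ and $\mu^\star=4\pi^2h^{-2}$. For the annulus $\theta=1+y$, and conjugation by $\theta^{1/2}$ turns the radial operator of angular frequency $n$ into $-d^2/dy^2+(n^2-\frac14)\theta^{-2}$. Thus
$$
\mu_k\leq\frac{\pi^2}{h^2}+\frac{k^2-1}4,\qquad\mu^\star\geq\frac{4\pi^2}{h^2}-\frac14 .
$$
The stated ranges of $h$ follow.

\medskip

b) On $\T$ we take $m_j=[u_j]$, so that $a_j=[\hat u_j]$. Wirtinger's inequality for $\sum\epsilon_ju_j$ on a leaf and \eqref{polygon} give
\begin{equation}\label{leaf}
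[u_y^2]\geq[u^2]-\beta^2\geq 0\qquad\text{for almost all $x$.}
\end{equation}
If $b^{-2}\geq\nu^2$ we obtain
$$
\norm{u_x}^2+b^{-2}\norm{u_y}^2-\nu^2\norm u^2\geq\norm{\beta'}^2-\nu^2\norm\beta^2,
$$
and we conclude as in a). \qed

\section{The sharp lower bound for flat tori}

In this section $k\geq5$, and
$$
Q(f)=\norm{f_x}^2+(\nu^2-\delta^2)\norm{f_y}^2-\nu^2\norm f^2 .
$$
Theorem \ref{main} will follow from the next statement.

\begin{thm}\label{functional}
Let $(u_j)$ be a segregated family on $\T$ with $Q(u_j)\leq0$ for all $j$. Then $Q(u_j)=0$ for all $j$.
\end{thm}

We fix such a family and take $m_j=[u_j]$. Since $Q(\sum t_ju_j)=\sum t_j^2Q(u_j)$, it is enough to find positive numbers $t_j$ with $Q(\sum t_ju_j)\geq0$. As $\delta\leq\frac12$, the assumption implies
\begin{equation}\label{hyp}
\norm{\partial_xu_j}^2+\Big(\nu^2-\frac14\Big)\norm{\partial_yu_j}^2\leq\nu^2\norm{u_j}^2 .
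\end{equation}

\subsection{First step: balancing the family}

Let $\omega_j$ be the normalized area of $\{u_j>0\}$. The following consequence of \eqref{hyp} is proved in the Appendix.

\begin{lemme}\label{area}
a) For all $j$,
$$
\frac{0.86}k\leq\omega_j\leq0.14+\frac{0.86}k\leq0.312 .
$$
b) If $f\in H^1(\T)$ vanishes almost everywhere outside $\{u_j>0\}$, then
$$
\norm{\nabla f}^2\geq\frac{0.46}{\omega_j}\norm f^2 .
$$
\end{lemme}

As $0.46/0.312>\frac54$, the lemma and \eqref{hyp} give, after summing over $j$,
\begin{equation}\label{twosided}
\frac54\norm u^2<\norm{\nabla u}^2\leq\frac54\norm u^2+\frac{k^2-5}4\big(\norm u^2-\norm{u_y}^2\big).
\end{equation}
This remains true when $u$ is replaced by $\sum t_ju_j$, for any nonzero $t\in[0,\infty)^k$. It implies $\norm{u_y}<\norm u$, and then $\beta\not\equiv0$ by \eqref{leaf}. So Lemma \ref{balance} applies.

\nero {\it From now on the $u_j$ are multiplied by positive constants so that the family $(m_j)$ is balanced. We have to prove that $Q(u)\geq0$.}

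\subsection{Second step: the oscillation along the leaves}

Define $\rho\geq0$ and $S$ by
$$
\rho^2=\norm u^2-\norm\beta^2,\qquad S=\max\{1,2\norm\beta^2\}.
$$

\begin{prop}\label{apriori}
One has $\rho^2\leq kS$.
\end{prop}

\begin{proof}
{\bf The case $5\leq k\leq19$.} We show that $\rho^2\leq2k\norm\beta^2$. This inequality is homogeneous and does not depend on the numbering. So, in this part of the proof, we assume that $\norm u=1$ and $\omega_1\geq\omega_2\geq\dots\geq\omega_k$. Put $s=\norm\beta^2$ and suppose, by contradiction, that
$$
s<\frac1{2k+1}\leq\frac1{11}.
$$

We first bound $w=\norm{u_1}^2$. Let
$$
\psi(x,y)=\frac12\big(\hat u_1(x,y)+\hat u_1(x,y+\pi)\big)^+,\qquad e=(\norm\psi^2-s)^+ .
$$
For real $p,q$ one has $p\abs p+q\abs q\leq(p+q)^+(\abs p+\abs q)$. We take $p=\hat u_1(x,y)$, $q=\hat u_1(x,y+\pi)$ and integrate. The mean of $\hat u_1\abs{\hat u_1}$ is $2w-1$, so $2w-1\leq2\norm\psi$, and
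\begin{equation}\label{weight}
w\leq\frac12+\sqrt{s+e}.
\end{equation}

Fix a leaf, choose minimizing $\epsilon_j$ in \eqref{polygon} with $\epsilon_1=1$, and expand $v=\sum\epsilon_ju_j=\sum_lv_le^{ily}$. Then $\abs{v_0}=\beta$. Since $\hat u_1\leq{\rm Re}\,v$, we have $[\psi^2]\leq\sum_{l\ {\rm even}}\abs{v_l}^2$. Hence
$$
[u_y^2]=\sum_ll^2\abs{v_l}^2\geq[u^2]-\beta^2+3\big([\psi^2]-\beta^2\big)^+ .
$$
Integrating, $1-\norm{u_y}^2\leq s-3e$. By \eqref{twosided} we get $3e<s$ and
\begin{equation}\label{above}
\norm{\nabla u}^2\leq\frac54+\frac{k^2-5}4(s-3e).
\end{equation}
Note that $4(s+e)<\frac34$.

For a bound in the other direction, Lemma \ref{area} gives
$$
\norm{\nabla u}^2\geq0.46\Big(\frac w{\omega_1}+\frac{1-w}{\omega_2}\Big),\qquad\omega_1+\omega_2\leq\omega:=0.14+\frac{1.72}k .
$$
The expression in parentheses is non-increasing in $w$, so we may replace $w$ by the right side of \eqref{weight}. The Cauchy--Schwarz inequality then yields
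\begin{equation}\label{below}
\norm{\nabla u}^2\geq\frac{0.46}\omega\Big(1+\sqrt{1-4s-4e}\Big)\geq\frac{0.46}\omega\Big(1+\sqrt{7/11}-4e\Big).
\end{equation}

We compare \eqref{above} and \eqref{below}. The terms containing $e$ can be dropped, because $1.84/\omega<15\leq\frac34(k^2-5)$. We are left with
$$
\frac{0.46}\omega\Big(1+\sqrt{7/11}\Big)\leq\frac54+\frac{k^2-5}{4(2k+1)}=\frac{k(k+10)}{4(2k+1)} .
$$
As $1.84\,(1+\sqrt{7/11})>3.3$, this implies
$$
0<(0.14k+1.72)(k+10)-3.3\,(2k+1)=0.02\,(k-5)(7k-139),
$$
which is false for $5\leq k\leq19$.

\medskip

{\bf The case $k\geq20$.} We show that $\rho\leq4$. Consider
$$
F=\sum_j\abs{u_j-a_j^+}\in H^1(\T).
$$
On the leaves where $a_j>0$ we have $F=\abs{\hat u_j-a_j}$, and on those where $\beta=0$ we have $F=u$. Since $a_j=[\hat u_j]$, it follows that
$$
\norm F=\rho,\qquad\norm{F_y}=\norm{u_y},\qquad\norm{F_x}^2=\norm{u_x}^2-\norm{\beta'}^2 .
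$$
By \eqref{hyp} and \eqref{wirtinger}, $\norm{F_x}^2+(\nu^2-\frac14)\norm{F_y}^2\leq\nu^2\rho^2$. By \eqref{leaf}, $\norm{F_y}\geq\rho$. Therefore
$$
\norm{\nabla F}^2\leq\frac54\rho^2 .
$$
Now $F\leq u+\beta\leq u+1$, so $f=(F-1)^+$ satisfies $f\leq u$. Thus $f$ is the sum of the functions $\min\{f,u_j\}\in H^1(\T)$, and Lemma \ref{area} applies to each of them, with $\omega_j\leq\frac15$. We obtain
$$
\frac54\rho^2\geq\norm{\nabla f}^2\geq2.3\,\norm f^2 .
$$
Hence $\rho-1\leq\norm f\leq\frac34\rho$, and $\rho^2\leq16<k$.
\end{proof}

\subsection{Third step: a circle with flux and jumps}

\begin{lemme}\label{jumps}
Let $g:\R\to{\bf C}$ be piecewise $H^1$, with $g(x+2\pi)=e^{2\pi i\Phi}g(x)$. Let $g'$ be its piecewise derivative and $J$ the sum of the moduli of its jumps in one period. Then
$$
\norm{g'}\geq\delta\norm g-\frac J4 .
$$
\end{lemme}

\begin{proof}
We may assume $\delta>0$. Suppose that $g$ jumps by $\xi$ at $z$. Take the constant $\xi/(1-e^{-2\pi i\Phi})$ on $(z,z+2\pi)$, and extend it to $\R$ with the same multiplier as $g$. This step function jumps by $\xi$ at $z$, and its modulus is
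$$
\frac{\abs\xi}{2\sin\pi\delta}\leq\frac{\abs\xi}{4\delta}.
$$
Let $g_0$ be the sum of these step functions over the jumps in one period. Proposition \ref{circle} applies to $g-g_0$, and gives
$\norm{g'}\geq\delta\norm{g-g_0}\geq\delta\norm g-J/4$.
\end{proof}

\subsection{End of proof of Theorem \ref{functional}}\label{end}

The function $a_n-a_{n+1}$ is positive at $x_n$ and negative at $x_{n+1}$. Choose a zero $z_n\in(x_n,x_{n+1})$ of it, with $z_{n+k}=z_n+2\pi$. For $x\in[z_{n-1},z_n)$ define
$$
a=[\hat u_n]=a_n,\qquad g=(-1)^n\,[\hat u_ne^{-iy}].
$$

The function $a$ is continuous and belongs to $H^1(\cir)$. It satisfies $a\leq1$, $a(x_n)=1$ and $a(z_n)\leq0$. We apply Lemma \ref{gain} to $f=a$, and keep the notation $r_n,\sigma,\chi$. Since $\chi\geq\beta$,
\begin{equation}\label{zeromode}
\norm{a'}^2-\nu^2\norm\chi^2\geq\frac{kS}4\,\sigma .
\end{equation}

{\bf The case $\sigma\geq1$.} We have $\norm{u_x}\geq\norm{a'}$, and $\norm{u_y}\geq\rho$ by \eqref{leaf}. Using \eqref{zeromode} and Proposition \ref{apriori},
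$$
Q(u)\geq\norm{a'}^2-\nu^2\norm\beta^2-\delta^2\rho^2\geq\frac{kS}4-\frac{kS}4=0 .
$$

{\bf The case $\sigma<1$.} Put $r=r_1+\dots+r_k$. By concavity $G(r)\leq\sigma<1$, so $r<1$. In particular $a>-1$ and $\chi=\abs a$.

For $x\in(z_{n-1},z_n)$ we compute the integrand of $Q(u)$ from $\hat u_n$, which we expand in the functions $e^{ily}$. The terms with $\abs l\geq2$ are nonnegative, because $4(\nu^2-\delta^2)\geq\nu^2$. Keeping the terms $l=0,\pm1$ we get
\begin{equation}\label{split}
Q(u)\geq\big(\norm{a'}^2-\nu^2\norm a^2\big)-2\big(\delta^2\norm g^2-\norm{g'}^2\big).
\end{equation}
The same expansion gives $2\norm g^2\leq\norm u^2-\norm a^2\leq\rho^2$. So, by Proposition \ref{apriori},
$$
\delta\norm g\leq P:=\sqrt{kS/8}.
$$

Next we identify the flux and the jumps of $g$. From $\hat u_n(x+2\pi,y)=\hat u_n(x,y-2\pi\gamma)$ we get
$$
g(x+2\pi)=(-1)^ke^{-2\pi i\gamma}g(x)=e^{2\pi i\Phi}g(x).
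$$
As $\hat u_n+\hat u_{n+1}\leq0$, the modulus of the jump at $z_n$ is
$$
\big\lvert[(\hat u_n+\hat u_{n+1})e^{-iy}](z_n)\big\rvert\leq-[\hat u_n+\hat u_{n+1}](z_n)=-2a(z_n)\leq2r_n .
$$
Lemma \ref{jumps} gives $\norm{g'}\geq(\delta\norm g-r/2)^+$.

The function $p\mapsto p^2-((p-r/2)^+)^2$ is non-decreasing on $[0,\infty)$. Moreover $1/(2P)\leq\sqrt{2/5}<2/\pi$, because $kS\geq5$ and $\pi^2<10$; in particular $r/2<P$. Using \eqref{G}, we obtain
$$
2\big(\delta^2\norm g^2-\norm{g'}^2\big)\leq2P^2\Big(1-\Big(1-\frac r{2P}\Big)^2\Big)\leq\frac{kS}4\Big(1-\Big(1-\frac{2r}\pi\Big)^2\Big)\leq\frac{kS}4\,\sigma .
$$
Together with \eqref{zeromode} and \eqref{split}, this gives $Q(u)\geq0$. \qed

\subsection{Proof of Theorem \ref{main}}

The condition in a) is necessary by Proposition \ref{upper}. Assume that it holds, that is, $\eta:=b^{-2}-(\nu^2-\delta^2)\geq0$. Let ${\cal D}$ be a partition with $\Lambda({\cal D})\leq k^2\pi^2$, and let $u_j$ be the first eigenfunctions of its domains. By \eqref{rayleigh},
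$$
Q(u_j)=-\frac{k^2\pi^2-\lambda_1(D_j)}{4\pi^2}\,\norm{u_j}^2-\eta\,\norm{\partial_yu_j}^2\leq0 .
$$
By Theorem \ref{functional} both terms vanish. So $\lambda_1(D_j)=k^2\pi^2$ for all $j$, and a) is proved.

If $\eta>0$, we also find that each $u_j$ depends only on $x$. It is then a continuous function on $\cir$ which vanishes somewhere and satisfies $\norm{u_j'}=\nu\norm{u_j}$. Hence it is positive on an interval of length at least $\pi/\nu=2\pi/k$. These $k$ intervals are disjoint, so each has length exactly $2\pi/k$. Thus $D_j$ contains the corresponding strip up to a set of capacity zero. Being open and disjoint from the other domains, $D_j$ is also contained in that strip. This proves b). \qed

\section{Appendix}

\subsection{Symmetrization on a flat torus}

Let $M$ be a flat $2$-torus whose shortest closed geodesic has length $\ell$. By [HHM], a region of $M$ of area $A\leq\abs M/2$ has perimeter at least
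$$
I(A)=\min\{2\sqrt{\pi A},\,2\ell\}.
$$
Let $N$ be the surface of revolution obtained by gluing a Euclidean disk of radius $\ell/\pi$ to a flat half-cylinder of circumference $2\ell$. The ball $N_A$ of area $A$ around the center of the disk has perimeter exactly $I(A)$. Schwarz symmetrization therefore gives the following.

\nero {\it If $f\in H^1(M)$ vanishes outside a set of area $A\leq\abs M/2$, then}
\begin{equation}\label{FK}
\int_M\abs{\nabla f}^2\geq\lambda_1(N_A)\int_Mf^2 .
\end{equation}

If $A\leq\ell^2/\pi$, then $N_A$ is a Euclidean disk and $\lambda_1(N_A)=\pi j_0^2/A$, where $j_0=2.4048\dots$ is the first zero of the Bessel function $J_0$.

Now let $\lambda>0$ be such that $z=\ell\sqrt\lambda/\pi<j_0$. As a function of the distance $t$ to the center, the regular radial solution of the eigenvalue equation on $N$ is $J_0(\sqrt\lambda\,t)$ on the disk, and
$$
J_0(z)\cos(\sqrt\lambda\,t-z)-J_1(z)\sin(\sqrt\lambda\,t-z)
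$$
on the cylinder. Locating its first zero, we see that $\lambda_1(N_A)\leq\lambda$ if and only if
\begin{equation}\label{minarea}
A\geq\frac{\ell}{\sqrt\lambda}\,\Theta(z),\qquad\Theta(z)=z+2\arctan\frac{J_0(z)}{J_1(z)} .
\end{equation}

\subsection{Proof of Lemma \ref{area}}

a) Take $M=T(b,\gamma)$ with $b=2/\sqrt{k^2-1}<1$. Then $\abs M=\ell=b$. By \eqref{hyp} and \eqref{rayleigh}, the Rayleigh quotient of $u_j$ on $M$ is at most $\lambda=k^2\pi^2$. If $\omega_j>\frac12$, the lower bound is clear. Otherwise \eqref{FK} and \eqref{minarea} give
$$
\omega_j\geq\frac{\Theta(z)}{k\pi},\qquad2<z=\frac{2k}{\sqrt{k^2-1}}\leq z_0:=\frac{10}{\sqrt{24}}=2.0412\dots
$$
On $[2,z_0]$ the function $\Theta$ is decreasing, since
$$
\Theta'(z)=-1+\frac{2J_0J_1}{z(J_0^2+J_1^2)}\leq-1+\frac1z .
$$
With $q=z_0^2/4=25/24$, the alternating power series give
$$
\begin{aligned}
J_0(z_0)&>1-q+\frac{q^2}4-\frac{q^3}{36}+\frac{q^4}{576}-\frac{q^5}{14400}>0.2,\\
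0<J_1(z_0)&<\sqrt q\,\Big(1-\frac q2+\frac{q^2}{12}-\frac{q^3}{144}+\frac{q^4}{2880}\Big)<0.574 .
\end{aligned}
$$
So $J_0(z_0)/J_1(z_0)>0.348$, and $\arctan0.348>0.348-0.348^3/3>\frac13$. Hence
$$
\Theta(z)>2.041+\frac23>0.86\,\pi,
$$
which proves the lower bound. The upper bound follows from $\sum_i\omega_i\leq1$.

\smallskip

b) Take $M=\T$ with the metric $dx^2+dy^2$. Then $\abs M=4\pi^2$ and $\ell=2\pi$. As $\omega_j\leq0.312<1/\pi$, the area $A=4\pi^2\omega_j$ is less than $\ell^2/\pi$. So \eqref{FK} holds with
$$
\lambda_1(N_A)=\frac{j_0^2}{4\pi\omega_j}>\frac{0.46}{\omega_j}.
$$
This ends the proof. \qed

\begin{thebibliography}{BCCM}

\bibitem[BCCM]{BCCM} G. Berkolaiko, Y. Canzani, G. Cox and J. L. Marzuola, {\it Homology of spectral minimal partitions}, arXiv:2406.04225.

\bibitem[BH]{BH} V. Bonnaillie-No\"el and B. Helffer, {\it Nodal and spectral minimal partitions -- The state of the art in 2015}, arXiv:1506.07249.

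\bibitem[BL]{BL} V. Bonnaillie-No\"el and C. L\'ena, {\it Spectral minimal partitions for a family of tori}, Exp. Math. 26 (2017); arXiv:1503.04545.

\bibitem[CL]{CL} L. A. Caffarelli and F.-H. Lin, {\it An optimal partition problem for eigenvalues}, J. Sci. Comput. 31 (2007).

\bibitem[CS]{CS} B. Colbois and A. Savo, {\it Eigenvalue bounds for the magnetic Laplacian}, arXiv:1611.01930.

\bibitem[CTV]{CTV} M. Conti, S. Terracini and G. Verzini, {\it On a class of optimal partition problems related to the Fu\v c\'\i k spectrum and to the monotonicity formulae}, Calc. Var. Partial Differential Equations 22 (2005).

\bibitem[HH1]{HH1} B. Helffer and T. Hoffmann-Ostenhof, {\it Minimal partitions for anisotropic tori}, J. Spectr. Theory 4 (2014); arXiv:1509.04622.

\bibitem[HH2]{HH2} B. Helffer and T. Hoffmann-Ostenhof, {\it Spectral minimal partitions for a thin strip on a cylinder or a thin annulus like domain with Neumann condition}, arXiv:1509.04464.

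\bibitem[HHM]{HHM} H. Howards, M. Hutchings and F. Morgan, {\it The isoperimetric problem on surfaces}, Amer. Math. Monthly 106 (1999).

\bibitem[HHT1]{HHT1} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, {\it Nodal domains and spectral minimal partitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem[HHT2]{HHT2} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, {\it On spectral minimal partitions: the case of the sphere}, arXiv:0903.3326.

\bibitem[Le1]{Le1} C. L\'ena, {\it Courant-sharp eigenvalues of a two-dimensional torus}, C. R. Math. Acad. Sci. Paris 353 (2015).

\bibitem[Le2]{Le2} C. L\'ena, {\it Examples of spectral minimal partitions}, arXiv:1701.05058.

\bibitem[MM]{MM} L. Modica and S. Mortola, {\it Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977).

\bibitem[St]{St} K.-T. Sturm, {\it Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

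\bibitem[Su]{Su} M. Sundqvist, {\it The Y-partition is the optimal three-partition for the disc and the harmonic oscillator}, arXiv:2609.21964.

\end{thebibliography}

\end{document}
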